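\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\FFP}{\mathrm{FP}}
\newcommand{\Law}{\mathscr L}
\newcommand{\ip}{\mathrm{ip}}
\newcommand{\cplbc}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\fp}[1]{{\mathbb #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\ci}[1]{\mathrel{{\perp\!\!\!\perp}_{#1}}}

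\title[The completion theorem for filtered processes]
{An elementary proof of the completion theorem for filtered processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartl, Beiglb\"ock and Pammer showed that completing the laws of
discrete-time processes under the adapted Wasserstein distance yields the
space of processes with general filtrations.

We give a short proof, valid on arbitrary probability spaces and for all
$p\in[1,\infty)$. Rounding conditional probabilities down and killing the
excess mass approximates any filtered process by a finite Markov chain.
Couplings with finite processes can be glued by hand, and this gives both the
triangle inequality and completeness. The proof uses no spaces of measures, no
disintegration theorem and no measurable selection. The isometry with a nested
Wasserstein space, on which the original proof rests, becomes a consequence.
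\end{abstract}

\maketitle

\section{Overview}

The basic theory of $L^p$ comes down to two facts: simple functions are dense,
and absolutely summable series converge. The purpose of this note is to show
that the space of stochastic processes under the adapted Wasserstein distance
can be treated in the same way, with finite Markov chains in the role of simple
functions.

\subsection{The completion theorem}

Fix $N\in\mathbb N$, $p\in[1,\infty)$ and complete separable metric spaces
$(\X_t,d_t)$, $1\le t\le N$. The path space $\X:=\X_1\times\dots\times\X_N$
carries the metric given by $d^p(x,y):=\sum_t d_t^p(x_t,y_t)$. The main example
is $\X=\R^N$ with the $p$-norm.

Following \cite{BBP}, a \emph{filtered process}
\[
\fp X=\big(\Omega^{\fp X},\F^{\fp X},\P^{\fp X},(\F^{\fp X}_t)_{t=1}^N,(X_t)_{t=1}^N\big)
\]
consists of a filtered probability space, on which no assumption is made, and
an adapted process $X$ with paths in $\X$. It belongs to $\FP_p$ if
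$\E[d^p(X,x)]<\infty$ for some $x\in\X$. For $\fp X,\fp Y\in\FP_p$ put
\[
\AW_p(\fp X,\fp Y):=\inf_{\pi\in\cplbc(\fp X,\fp Y)}\E_\pi[d^p(X,Y)]^{1/p},
\]
where $\cplbc$ denotes the bicausal couplings of Definition~\ref{def:bicausal}.

A law $\mu\in\Pc_p(\X)$, that is, a Borel probability with finite $p$-th
moment, is identified with the coordinate process on $(\X,\mu)$ in its natural
filtration. Such processes are called \emph{plain}, and this identification
defines $\AW_p$ on $\Pc_p(\X)$. We call $\fp X$ \emph{finite} if
$\Omega^{\fp X}$ is a finite set and $\F_N^{\fp X}$ is its power set.

The following is the main theorem of Bartl, Beiglb\"ock and Pammer
\cite[Theorem~1.2]{BBP}, combined with their denseness result
\cite[Theorem~5.4]{BBP}.

\begin{theorem}\label{thm:main}
$\AW_p$ is a pseudometric on $\FP_p$. Let $\FFP_p$ be the metric space obtained
by identifying processes at distance zero.
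\begin{enumerate}[label=(\roman*)]
\item $\FFP_p$ is complete, and the finite processes are dense in it.
\item Suppose that $\X_1,\dots,\X_{N-1}$ have no isolated points,\footnote{Some
condition of this kind is needed. If $\X=\{0\}\times\R$, a fair sign $X_2$ which
is known at time $1$ is independent of any plain process under any bicausal
coupling, and so has distance at least $1$ from $\Pc_p(\X)$.}
as is the case for $\X=\R^N$. Then the laws of finite-state Markov chains are
dense in $\FFP_p$. Hence $\FFP_p$ is the completion of $(\Pc_p(\X),\AW_p)$.
\end{enumerate}
\end{theorem}

\subsection{Killing and gluing}

The proof in \cite{BBP} identifies $\FFP_p$ with an iterated Wasserstein space
and reads off the metric properties there. This calls for a canonical
representative of each process and for measurable selections of optimal
couplings. As couplings of general probability spaces need not disintegrate, it
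also calls for the adapted block approximation of \cite[Appendix~A]{BBP}, which
uses a lemma of Eder. Denseness is proved separately, by means of a lemma of
Beiglb\"ock and Lacker.

We prove denseness first and let it do the work. There are two constructions.

\emph{Killing.} Going backward in time, we append to the current state the
conditional probabilities of the next state, rounded down to a grid. We then
kill the process with exactly the probability that was lost in the rounding.
The killed process moves according to the rounded probabilities, which are part
of its state. It is therefore a finite Markov chain.

\emph{Gluing.} A coupling with a finite process disintegrates for trivial
reasons, so such couplings can be glued. This gives the triangle inequality
when one of the three processes is finite, and by approximation in general.
Gluing a Cauchy sequence of finite processes places all of them on one filtered
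space, where they converge in $L^p$.

Apart from basic properties of conditional expectation, the only tool is the
Ionescu-Tulcea theorem.

\subsection{Remarks on related literature}

Backhoff-Veraguas, Beiglb\"ock, Eder and Pichler \cite{BBEP} identified the
completion of $(\Pc_p(\R^N),\AW_p)$ with Pflug's nested distributions
\cite{Pf}. The device of storing information in small perturbations of the
states, which ends our proof of Proposition~\ref{prop:dense}, goes back to
their work. The description by filtered processes is due to \cite{BBP}, and we
know of no other proof of it. The later accounts \cite{BPS,AKPR}, which realize
several processes on a common stochastic basis as we do, take the results of
\cite{BBP} as input. A continuous-time counterpart is proved in \cite{BBPSZ}.

Several of our ingredients are known. Immersion of filtrations is the
hypothesis (H) of Br\'emaud and Yor \cite{BY}; see \cite{ABZ} for its relation
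to causal transport. On standard Borel spaces, gluing is known to preserve
causality, see Pammer \cite[Section~2.2]{Pa} and Acciaio, Kr\v sek and Pammer
\cite[Lemma~A.5]{AKP}; Lemma~\ref{lem:glue} is a variant of these results. For
the classical Wasserstein distance, Cl\'ement and Desch \cite{CD} proved the
triangle inequality by discretization instead of disintegration, and the proof
of completeness by gluing can be found in \cite[Proposition~7.1.5]{AGS}. The
process $\xi$ in Section~\ref{sec:dense} is a rounded version of the
information process of \cite{BBP}, and the killing rule is von Neumann's
rejection method.

What appears to be new is the use of rounding and killing to obtain an exactly
bicausal finite approximation on an arbitrary space, and the observation that
this approximation reduces all of Theorem~\ref{thm:main} to elementary gluing.

\subsection{Organization of the paper}

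Section~\ref{sec:notation} fixes notation. Section~\ref{sec:dense} contains the
killing construction, and Section~\ref{sec:glue} the gluing construction and
the proof of Theorem~\ref{thm:main}. Section~\ref{sec:isometry} is not needed
for that proof. It shows that the isometry \cite[Theorems~1.3 and~3.10]{BBP}
follows from Theorem~\ref{thm:main} as well.

\section{Notational conventions}\label{sec:notation}

We abbreviate $(x_s,\dots,x_t)$ by $x_{s:t}$ and write $\|\cdot\|_p$ for the
$L^p$-norm of a random variable. A \emph{basis} is a filtered probability space
$(\Omega,\Hc,\Q,(\Hc_t)_{t=1}^N)$. When a map $\Omega\to\Omega^{\fp X}$ is
understood, for instance a coordinate projection, the pull-backs of $X$ and
$\F_t^{\fp X}$ keep their names.

\smallskip
\emph{Kernels:} The Ionescu-Tulcea theorem \cite[Theorem~6.17]{Ka} states that,
for arbitrary measurable spaces $E_1,E_2,\dots$, a probability $\mu$ on $E_1$
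and probability kernels $k_n$ from $E_n$ to $E_{n+1}$ define a probability
$\mu(de_1)\,k_1(e_1,de_2)\,k_2(e_2,de_3)\cdots$ on $\prod_nE_n$.

\smallskip
\emph{Conditional independence:} We write $\mathcal A\ci{\mathcal C}\mathcal B$
if the $\sigma$-algebras $\mathcal A$ and $\mathcal B$ are independent given
$\mathcal C$. This relation is symmetric in $\mathcal A$ and $\mathcal B$, and
by \cite[Proposition~6.6]{Ka} it is equivalent to
\begin{equation}\label{eq:ci}
\E[V\mid\mathcal A\vee\mathcal C]=\E[V\mid\mathcal C]
\quad\text{for all bounded $\mathcal B$-measurable $V$.}
\end{equation}

\begin{definition}[Bicausal couplings]\label{def:bicausal}
The set $\cplbc(\fp X,\fp Y)$ consists of the probabilities on
$\F^{\fp X}\otimes\F^{\fp Y}$ with marginals $\P^{\fp X}$ and $\P^{\fp Y}$
under which
\[
\F_N^{\fp X}\ci{\F_t^{\fp X}}\F_t^{\fp Y}
\quad\text{and}\quad
\F_N^{\fp Y}\ci{\F_t^{\fp Y}}\F_t^{\fp X}
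\qquad\text{for all }t.
\]
\end{definition}

\begin{definition}[Immersion]
A measure-preserving map $\Omega\to\Omega^{\fp X}$ \emph{immerses} $\fp X$ in
the basis $(\Omega,\Hc,\Q,(\Hc_t)_t)$ if
\[
\F_t^{\fp X}\subseteq\Hc_t
\quad\text{and}\quad
\F_N^{\fp X}\ci{\F_t^{\fp X}}\Hc_t
\qquad\text{for all }t.
\]
\end{definition}

For example, the identity immerses a filtered process in its own basis. An
adapted process $\eta$ on a basis is a \emph{finite Markov chain} if it takes
finitely many values and $\Q(\eta_{t+1}=s\mid\Hc_t)$ is a function of $\eta_t$
for all $s$ and $t<N$.

\begin{lemma}\label{lem:immersion}
The following hold on any basis.
\begin{enumerate}[label=(\roman*)]
\item\label{it:bound} If $\fp X,\fp Y\in\FP_p$ are both immersed, then
$\AW_p(\fp X,\fp Y)\le\|d(X,Y)\|_p$.
\item\label{it:markov} A measure-preserving map $\Omega\to\Omega^{\fp X}$ which
pulls $(\F_t^{\fp X})_t$ back to the natural filtration of a finite Markov
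chain $\eta$ immerses $\fp X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Hc_t$ contains $\F_t^{\fp X}$ and $\F_t^{\fp Y}$, the joint law of
the two immersing maps is a bicausal coupling.

(ii) By the tower property, $\Q(\eta_{t+1:N}=s_{t+1:N}\mid\Hc_t)$ is a product
of transition probabilities, and so a function of $\eta_t$. Hence
$\E[h(\eta)\mid\Hc_t]$ is a function of $\eta_{1:t}$ for every $h$, and
\eqref{eq:ci} applies.
\end{proof}

\section{Denseness of finite processes}\label{sec:dense}

The approximation below does not use any metric property of $\AW_p$.

\begin{proposition}\label{prop:dense}
Let $\fp X\in\FP_p$ and $\varepsilon>0$. There is a finite process $\fp Y$ with
$\AW_p(\fp X,\fp Y)\le3\varepsilon$. If $\X_1,\dots,\X_{N-1}$ have no isolated
points, the same bound holds for some plain process whose law is that of a
finite-state Markov chain.
\end{proposition}

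\begin{proof}
Choose an adapted process $\hat X$ with values in a finite set
$K=K_1\times\dots\times K_N\subseteq\X$ such that
$\|d(X,\hat X)\|_p\le\varepsilon$. (Send $X_t$ to the nearest of the first $n$
points of a dense sequence in $\X_t$ and use dominated convergence.) Then
choose $\delta>0$ with $\operatorname{diam}(K)\,(N\delta)^{1/p}\le\varepsilon$.

\smallskip
\emph{Step 1: Rounding.} We define, backward in time,
$\F_t^{\fp X}$-measurable random variables $\xi_t$ with finite ranges $S_t$.
Put $\xi_N:=\hat X_N$. Given $\xi_{t+1}$, fix $[0,1]$-valued versions of
\[
r_t(s):=\P^{\fp X}(\xi_{t+1}=s\mid\F_t^{\fp X}),\qquad s\in S_{t+1},
\]
and let $q_t(s)$ be $r_t(s)$ rounded down to an integer multiple of
$\delta/|S_{t+1}|$. The random vector $q_t=(q_t(s))_{s\in S_{t+1}}$ has finite
range, and hence so does
\[
\xi_t:=(\hat X_t,q_t).
\]
Note that $\sum_sq_t(s)\ge1-\delta$ almost surely.

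\smallskip
\emph{Step 2: Killing.} Let $\Q$ be the product of $\P^{\fp X}$ and Lebesgue
measure on $\Omega^{\fp X}\times[0,1]^N$. Denote the new coordinates by
$U_1,\dots,U_N$ and put $\Hc_t:=\F_t^{\fp X}\vee\sigma(U_{1:t})$. By
independence, the projection immerses $\fp X$ in this basis. With an extra
state $\dagger$, define $\eta_1:=\xi_1$ and
\[
\eta_{t+1}:=
\begin{cases}
\xi_{t+1}&\text{if }\eta_t\neq\dagger\text{ and }
U_{t+1}\,r_t(\xi_{t+1})<q_t(\xi_{t+1}),\\
\dagger&\text{otherwise.}
\end{cases}
\]
This process is adapted. Given $\Hc_t$, the variables $\xi_{t+1}$ and $U_{t+1}$
are independent, the first has law $r_t$ and the second is uniform. As
$0\le q_t\le r_t$, it follows that
\begin{equation}\label{eq:killed}
\Q(\eta_{t+1}=s\mid\Hc_t)=1_{\{\eta_t\neq\dagger\}}\,q_t(s),
\qquad s\in S_{t+1}.
\end{equation}
On $\{\eta_t\ne\dagger\}$ we have $\eta_t=(\hat X_t,q_t)$, so the right-hand
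side is a function of $\eta_t$. The remaining mass goes to $\dagger$. Thus
$\eta$ is a finite Markov chain. By \eqref{eq:killed}, each step kills with
probability at most $\delta$, whence $\Q(\eta\neq\xi)\le N\delta$.

\smallskip
\emph{Step 3: Returning to the path space.} Let
$g_t\colon S_t\cup\{\dagger\}\to K_t$ satisfy $g_t(\xi_t)=\hat X_t$, the value
$g_t(\dagger)\in K_t$ being arbitrary. Take any maps
$f_t\colon S_t\cup\{\dagger\}\to\X_t$ with $d_t(f_t,g_t)\le\varepsilon/N$ and
put $Y_t:=f_t(\eta_t)$. The path $(g_t(\eta_t))_t$ lies in $K$ and equals
$\hat X$ on $\{\eta=\xi\}$. Therefore
\[
\|d(X,Y)\|_p\le\varepsilon+\operatorname{diam}(K)\,(N\delta)^{1/p}+\varepsilon
\le3\varepsilon .
\]
Let $\fp Y$ be the finite process given by the set
$\prod_t(S_t\cup\{\dagger\})$, the law of $\eta$, the coordinate filtration and
the maps $f_t$. By Lemma~\ref{lem:immersion}, $\eta$ immerses $\fp Y$ and
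$\AW_p(\fp X,\fp Y)\le3\varepsilon$.

If $\X_1,\dots,\X_{N-1}$ have no isolated points, their balls are infinite and
we may choose $f_1,\dots,f_{N-1}$ injective. Then $Y_t$ determines $\eta_t$ for
$t<N$, so $Y$ is itself a finite Markov chain. By Lemma~\ref{lem:immersion},
$Y$ immerses the plain process with law $\Law(Y)$, and this process is within
$3\varepsilon$ of $\fp X$.
\end{proof}

\section{The triangle inequality and completeness}\label{sec:glue}

\subsection{Gluing}

In the next lemma, no finiteness is required for the first coupling $\pi^1$.

\begin{lemma}\label{lem:glue}
Let $\fp X^1,\fp X^2,\dots$ be a finite or infinite sequence of filtered
processes, and let $\pi^n\in\cplbc(\fp X^n,\fp X^{n+1})$. Assume that for each
$\pi^n$ with $n\ge2$, at least one of $\fp X^n$ and $\fp X^{n+1}$ is finite.
Then all $\fp X^n$ can be immersed in one basis in such a way that each pair
$(X^n,X^{n+1})$ has the same law as under $\pi^n$.
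\end{lemma}

\begin{proof}
Write $(\Omega^n,\F^n,\P^n,(\F^n_t)_t)$ for the basis of $\fp X^n$. For $n\ge2$
there is a probability kernel $k^n$ from $(\Omega^n,\F^n_N)$ to
$(\Omega^{n+1},\F^{n+1})$ with
\[
k^n(\cdot,B)=\pi^n(\Omega^n\times B\mid\F_N^n)\quad\text{a.s.},
\qquad B\in\F^{n+1}.
\]
Indeed, if $\fp X^n$ is finite, condition on its points of positive mass. If
$\fp X^{n+1}$ is finite, choose versions for the finitely many singletons $B$;
off a null set they are nonnegative and sum to one. In both cases put
$k^n:=\P^{n+1}$ on the exceptional null set.

Equip $\prod_n\Omega^n$ with the product $\sigma$-algebra and with
\[
\Q:=\pi^1(d\omega^1,d\omega^2)\,k^2(\omega^2,d\omega^3)\,
k^3(\omega^3,d\omega^4)\cdots,
\qquad \Hc_t:=\bigvee_n\F_t^n .
\]
By induction, $\omega^n$ has law $\P^n$ and the law of
$(\omega^n,\omega^{n+1})$ agrees with $\pi^n$ on $\F_N^n\otimes\F^{n+1}$. Since
$k^n$ is $\F_N^n$-measurable, we have the Markov property
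\begin{equation}\label{eq:markov}
\bigvee_{m<n}\F_N^m\ci{\F_N^n}\bigvee_{m>n}\F_N^m\qquad\text{for all }n.
\end{equation}

We claim that the $n$-th projection immerses $\fp X^n$. By \eqref{eq:ci}, we
have to show that $\E[V\mid\F_N^n]$ has an $\F_t^n$-measurable version whenever
$V$ is bounded and $\Hc_t$-measurable. By the monotone class theorem we may
assume that $V=V_aV_{a+1}\cdots V_b$, where $a\le n\le b$ and each $V_m$ is
bounded and $\F_t^m$-measurable. If $b>n$, then \eqref{eq:markov} and the
bicausality of $\pi^{b-1}$ give
\[
\E\Big[V_b\Bigm|\bigvee_{m<b}\F_N^m\Big]
=\E[V_b\mid\F_N^{b-1}]=\E[V_b\mid\F_t^{b-1}].
\]
So we may replace $V_b$ by $\E[V_b\mid\F_t^{b-1}]$ without changing
$\E[V\mid\F_N^n]$, and absorb this factor into $V_{b-1}$. Likewise, if $a<n$,
conditioning on $\bigvee_{m>a}\F_N^m$ and the bicausality of $\pi^a$ allow us
to replace $V_a$ by $\E[V_a\mid\F_t^{a+1}]$, which we absorb into $V_{a+1}$.
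After $b-a$ such steps, a single $\F_t^n$-measurable factor remains.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The function $\AW_p$ is symmetric, and it is finite because the product
coupling is bicausal. Lemma~\ref{lem:immersion}\ref{it:bound} gives
$\AW_p(\fp X,\fp X)=0$.

\smallskip
\emph{Triangle inequality.} Let $\fp X,\fp Y,\fp Z\in\FP_p$ and suppose first
that $\fp Y$ or $\fp Z$ is finite. Glue $\pi^1\in\cplbc(\fp X,\fp Y)$ and
$\pi^2\in\cplbc(\fp Y,\fp Z)$ by Lemma~\ref{lem:glue}. By
Lemma~\ref{lem:immersion}\ref{it:bound} and Minkowski's inequality,
\[
\AW_p(\fp X,\fp Z)\le\|d(X,Z)\|_p
\le\E_{\pi^1}[d^p(X,Y)]^{1/p}+\E_{\pi^2}[d^p(Y,Z)]^{1/p}.
\]
Taking infima and using symmetry, we obtain the triangle inequality for every
triple which contains a finite process. For an arbitrary triple and any finite
$\fp Y'$, three applications of this case yield
\begin{align*}
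\AW_p(\fp X,\fp Z)&\le\AW_p(\fp X,\fp Y')+\AW_p(\fp Y',\fp Z)\\
&\le\AW_p(\fp X,\fp Y)+\AW_p(\fp Y,\fp Z)+2\AW_p(\fp Y,\fp Y').
\end{align*}
By Proposition~\ref{prop:dense}, the last term can be made arbitrarily small.
Hence $\AW_p$ is a pseudometric.

\smallskip
\emph{Denseness.} Both denseness assertions are Proposition~\ref{prop:dense}.
The map $\Pc_p(\X)\to\FFP_p$ preserves $\AW_p$ by definition. It is injective,
since $\AW_p(\fp X,\fp Y)=0$ forces $\E[h(X)]=\E[h(Y)]$ for all bounded
Lipschitz $h$.

\smallskip
\emph{Completeness.} As the finite processes are dense, it is enough to find a
limit for every sequence of finite processes with
$\AW_p(\fp X^n,\fp X^{n+1})<2^{-n}$. By Lemma~\ref{lem:glue}, such a sequence
can be immersed in a basis $(\Omega,\Hc,\Q,(\Hc_t)_t)$ on which
$\|d(X^n,X^{n+1})\|_p<2^{-n}$ for all $n$. Then $\sum_nd(X^n,X^{n+1})<\infty$
almost surely. Let $X_t:=\lim_nX_t^n$ where this limit exists, and let $X_t$ be
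constant on the remaining null set, which belongs to $\Hc_t$. The process $X$
is adapted and $\|d(X^n,X)\|_p\le2^{1-n}$. Thus
$\fp X:=(\Omega,\Hc,\Q,(\Hc_t)_t,X)$ belongs to $\FP_p$, and
Lemma~\ref{lem:immersion}\ref{it:bound} gives
$\AW_p(\fp X^n,\fp X)\le2^{1-n}$. \qed

\section{The isometry}\label{sec:isometry}

With Theorem~\ref{thm:main} at hand, the isometry of \cite{BBP} reduces to the
case of finite trees, where it is the backward recursion of Pflug and Pichler
\cite{PP}.

In this section only, we use standard facts about a complete separable metric
space $E$. Random variables in $E$ have regular conditional laws
\cite[Theorem~6.3]{Ka}. The Wasserstein space $(\Pc_p(E),\W_p)$ is complete and
separable, and the measures with finite support in a given dense subset of $E$
are dense in it \cite[Theorem~6.18 and its proof]{Vi}.

We recall the definitions from \cite{BBP}. Put $(\Z_N,\rho_N):=(\X_N,d_N)$ and
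$\ip_N(\fp X):=X_N$, and for $t<N$,
\[
\Z_t:=\X_t\times\Pc_p(\Z_{t+1}),\qquad
\rho_t^p:=d_t^p+\W_p^p,\qquad
\ip_t(\fp X):=\big(X_t,\Law(\ip_{t+1}(\fp X)\mid\F_t^{\fp X})\big).
\]
For $\fp X\in\FP_p$, backward induction and the identity
$\W_p^p(m,\delta_z)=\int\rho_{t+1}^p(\cdot,z)\,dm$ show that $\ip_t(\fp X)$ is
a $\Z_t$-valued random variable with finite $p$-th moment. Set
$J(\fp X):=\Law(\ip_1(\fp X))$.

\begin{theorem}[{\cite[Theorem~3.10]{BBP}}]
$J$ induces an isometry of $(\FFP_p,\AW_p)$ onto $(\Pc_p(\Z_1),\W_p)$.
\end{theorem}

\begin{proof}
Let $\pi\in\cplbc(\fp X,\fp Y)$ and $R_t:=\rho_t^p(\ip_t(\fp X),\ip_t(\fp Y))$.
By \eqref{eq:ci}, the conditional law of $(\ip_{t+1}(\fp X),\ip_{t+1}(\fp Y))$
given $\F_t^{\fp X}\vee\F_t^{\fp Y}$ couples the second components of
$\ip_t(\fp X)$ and $\ip_t(\fp Y)$. Hence
\begin{equation}\label{eq:step}
\E[R_t]\le\E[d_t^p(X_t,Y_t)]+\E[R_{t+1}],\qquad 1\le t<N.
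\end{equation}
Summing gives $\W_p^p(J(\fp X),J(\fp Y))\le\E[R_1]\le\E[d^p(X,Y)]$, so $J$ is
$1$-Lipschitz.

By continuity and Theorem~\ref{thm:main}, it suffices to prove
$\AW_p(\fp X,\fp Y)\le\W_p(J(\fp X),J(\fp Y))$ for finite $\fp X$ and $\fp Y$.
We construct a Markov chain $(A_t,B_t)$ of atoms of $\F_t^{\fp X}$ and
$\F_t^{\fp Y}$, starting from $(A_0,B_0):=(\Omega^{\fp X},\Omega^{\fp Y})$.
Given $(A_t,B_t)$, draw $(z,z')$ from an optimal coupling of the finitely
supported laws $\Law(\ip_{t+1}(\fp X)\mid A_t)$ and
$\Law(\ip_{t+1}(\fp Y)\mid B_t)$. Then draw $A_{t+1}$ and $B_{t+1}$
independently according to
\[
\P^{\fp X}\big(\,\cdot\mid A_t\cap\{\ip_{t+1}(\fp X)=z\}\big)
\quad\text{and}\quad
\P^{\fp Y}\big(\,\cdot\mid B_t\cap\{\ip_{t+1}(\fp Y)=z'\}\big).
\]
Let $(\Hc_t)_t$ be the filtration of this chain. Given $\Hc_t$, the atom
$A_{t+1}$ is distributed according to $\P^{\fp X}(\,\cdot\mid A_t)$. So the
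single point of $A_N$ has law $\P^{\fp X}$, and it immerses $\fp X$ by
Lemma~\ref{lem:immersion}\ref{it:markov}. The same holds for $B_N$ and $\fp Y$.
Since the couplings were optimal, on this basis \eqref{eq:step} holds with
equality and $\E[R_1]=\W_p^p(J(\fp X),J(\fp Y))$. Hence
$\|d(X,Y)\|_p=\W_p(J(\fp X),J(\fp Y))$, and
Lemma~\ref{lem:immersion}\ref{it:bound} shows that $J$ is an isometry.

The range of $J$ is closed because $\FFP_p$ is complete. To see that it is
dense, put $D_N:=\Z_N$ and let $D_t$ consist of the pairs $(x,m)\in\Z_t$ for
which $m$ has finite support in $D_{t+1}$. By backward induction, $D_t$ is
dense in $\Z_t$, so the measures $m_0$ with finite support in $D_1$ are dense
in $\Pc_p(\Z_1)$. Given such an $m_0$, let $\zeta$ be the Markov chain with
$\zeta_1\sim m_0$ which moves from a state $(x,m)$ according to $m$. Let $X_t$
be the $\X_t$-component of $\zeta_t$, and equip $X$ with the filtration of
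$\zeta$. Backward induction gives $\ip_t(\fp X)=\zeta_t$, and therefore
$J(\fp X)=m_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ}
B.~Acciaio, J.~Backhoff-Veraguas, and A.~Zalashko.
Causal optimal transport and its links to enlargement of filtrations and
continuous-time stochastic optimization.
\emph{Stochastic Process. Appl.} 130 (2020), 2918--2953.

\bibitem{AKP}
B.~Acciaio, D.~Kr\v sek, and G.~Pammer.
Multicausal transport: barycenters and dynamic matching.
arXiv:2401.12748.

\bibitem{AKPR}
B.~Acciaio, D.~Kr\v sek, G.~Pammer, and M.~Rodrigues.
Absolutely continuous curves of stochastic processes.
arXiv:2506.13634.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Second edition, Birkh\"auser, 2008.

\bibitem{BBEP}
J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Eder, and A.~Pichler.
Fundamental properties of process distances.
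\emph{Stochastic Process. Appl.} 130 (2020), 5575--5591.

\bibitem{BBP}
D.~Bartl, M.~Beiglb\"ock, and G.~Pammer.
The Wasserstein space of stochastic processes.
\emph{J. Eur. Math. Soc.} 28 (2026), 393--454.
Results are numbered as in arXiv:2104.14245.

\bibitem{BBPSZ}
D.~Bartl, M.~Beiglb\"ock, G.~Pammer, S.~Schrott, and X.~Zhang.
The Wasserstein space of stochastic processes in continuous time.
arXiv:2501.14135.

\bibitem{BPS}
M.~Beiglb\"ock, S.~Pfl\"ugl, and S.~Schrott.
A probabilistic view on the adapted Wasserstein distance.
arXiv:2406.19810.

\bibitem{BY}
P.~Br\'emaud and M.~Yor.
Changes of filtrations and of probability measures.
\emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 269--295.

\bibitem{CD}
P.~Cl\'ement and W.~Desch.
An elementary proof of the triangle inequality for the Wasserstein metric.
\emph{Proc. Amer. Math. Soc.} 136 (2008), 333--339.

\bibitem{Ka}
O.~Kallenberg.
\emph{Foundations of Modern Probability}.
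Second edition, Springer, 2002.

\bibitem{Pa}
G.~Pammer.
A note on the adapted weak topology in discrete time.
\emph{Electron. Commun. Probab.} 29 (2024), article no.~1; arXiv:2205.00989.

\bibitem{Pf}
G.~Ch. Pflug.
Version-independence and nested distributions in multistage stochastic
optimization.
\emph{SIAM J. Optim.} 20 (2009), 1406--1420.

\bibitem{PP}
G.~Ch. Pflug and A.~Pichler.
A distance for multistage stochastic optimization models.
\emph{SIAM J. Optim.} 22 (2012), 1--23.

\bibitem{Vi}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\end{thebibliography}

\end{document}
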